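\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm, totalheight=25cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{add}[equation]{Addendum}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\R{{\mathbb R}}
\def\De{\Delta}
\def\La{\Lambda}
\def\geo{\partial_{\infty}}
\def\Fmod{F_{mod}}
\def\simod{\sigma_{mod}}
\def\taumod{\tau_{mod}}
\def\diamot{\diamondsuit_{\tau_{mod}}}
\def\st{\operatorname{st}}
\def\ost{\operatorname{ost}}
\def\gap{\operatorname{gap}}
\def\ad{\operatorname{ad}}
\def\<{\langle}
\def\>{\rangle}

\title{A short proof of the Morse Lemma for regular quasigeodesics
in symmetric spaces and euclidean buildings}
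\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Kapovich, Leeb and Porti
that coarsely uniformly regular quasigeodesics stay close to diamonds, Weyl cones and parallel sets.
The proof covers symmetric spaces and arbitrary euclidean buildings together.
It consists in summing a four point inequality for a Finsler distance over a grid,
and it needs no asymptotic cones, ergodic theory or reduction to linear groups.
\end{abstract}

\tableofcontents

\section{Introduction}

In a Gromov hyperbolic space, quasigeodesics fellow travel geodesics.
Kapovich, Leeb and Porti \cite{KLP} found the form which this {\em Morse Lemma} takes in higher rank.
The quasigeodesic is required to be {\em regular},
and the geodesic is replaced by a {\em diamond}, a {\em Weyl cone} or a {\em parallel set}.
Their theorem underlies the coarse geometric characterization of Anosov subgroups.
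The purpose of this paper is to derive it directly from the basic structure theory of the spaces involved.

Let $X$ be a {\em model space}, that is,
a symmetric space of noncompact type or a euclidean building without flat factor.
Buildings are understood in the sense of \cite{KlL}.
They are complete, but need not be discrete, thick or locally compact.
We fix a face $\taumod$ of the spherical model chamber $\simod$
and a compact set $\Theta\subset\simod$ of $\taumod$-regular types.
A map $q:I\to X$ from an interval, not necessarily continuous, is an {\em $(L,A)$-quasigeodesic} if
$$L^{-1}|t-s|-A\le d(q(s),q(t))\le L|t-s|+A$$
for all $s,t\in I$.
It is {\em $(\Theta,B)$-regular} if for all $s<t$ there is a segment $xy$ with type in $\Theta$
such that $d(x,q(s))\le B$ and $d(y,q(t))\le B$.
The remaining terminology is recalled in section~\ref{sec:prelim}.
We prove the following statement, which is \cite[Theorem 1.3]{KLP}
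in the precise form given in section 5.2 there.

\begin{thm}[Morse Lemma]
\label{thm:main}
There is a constant $D=D(L,A,\Theta,B,X)$ such that every $(\Theta,B)$-regular $(L,A)$-quasigeodesic
$q:I\to X$ has the following properties.

(i) Let $I=[a_-,a_+]$, and let $x_-x_+$ be a $\taumod$-regular segment with $d(x_\pm,q(a_\pm))\le B$.
Then $q$ stays within distance $D$ of the diamond $\diamot(x_-,x_+)$.

(ii) Let $I=[0,+\infty)$.
Then $q$ stays within distance $D$ of a Weyl cone $V(q(0),\st(\tau_+))$ of type $\taumod$.

(iii) Let $I=\R$.
Then $q$ stays within distance $D$ of a parallel set $P=P(\tau_-,\tau_+)$ of type $\taumod$.
If $u\in\R$ and $z$ is the point of $P$ nearest to $q(u)$,
then $q|_{(-\infty,u]}$ and $q|_{[u,+\infty)}$ stay within distance $D$ of the opposite Weyl cones
$V(z,\st(\tau_-))\subset P$ and $V(z,\st(\tau_+))\subset P$, respectively.

In (ii) and (iii), each of the simplices is the only one of its type
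whose Weyl cones contain the corresponding end of $q$ in a tubular neighborhood.
If $X$ is a building, then $D$ depends on $X$ only through its Weyl group.
\end{thm}

\medskip
{\bf Strategy of the proof.}
We measure segments with a Finsler distance $\rho$ adapted to $\taumod$
and consider the mixed difference
\begin{equation}
\label{eq:bracket}
[x,x';y,y']:=\rho(x,y)+\rho(x',y')-\rho(x,y')-\rho(x',y).
\end{equation}
If $x'$ is near $x$ and $y'$ is near $y$,
then this number is exponentially small in the {\em gap} of the segment $xy$,
which measures how far $xy$ is from being $\taumod$-singular (Theorem~\ref{thm:fourpoint}).
On the other hand, the mixed difference is additive in each of its two pairs of arguments, and
$$[x,z;z,y]=\rho(x,z)+\rho(z,y)-\rho(x,y)$$
is the defect in the triangle inequality.
Given points $x,z,y$ in this order on $q$,
we cut $q$ into unit steps on both sides of $z$.
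The defect becomes a double sum whose $(i,j)$-th term is exponentially small in $i+j$.
Hence $\rho$ is additive along $q$ up to a bounded error (Theorem~\ref{thm:additive}).

Now let $P$ be a parallel set containing the diamond of $x$ and $y$.
The defect splits into three nonnegative terms.
One of them controls the distance from $z$ to $P$.
The other two force the projection of $z$ to $P$ into the two Weyl cones which cut out the diamond,
unless $z$ is near $x$ or $y$.
For infinite quasigeodesics, the same four point estimate produces the endpoints at infinity.
Symmetric spaces and buildings are distinguished only once, in Lemma~\ref{lem:rays}.

\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} lists the classical facts which we use.
No result of \cite{KLP} is needed.
Section~\ref{sec:geom} contains three lemmas on Busemann functions and parallel sets.
We prove the four point estimate in section~\ref{sec:four} and the Morse Lemma in section~\ref{sec:morse}.
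There we also note that the method settles, for paths defined on compact intervals,
a question of \cite{KLP} about regular paths in buildings.

\begin{rem}[Earlier work]
1) The proof in \cite{KLP} first treats rectifiable regular paths in buildings,
using a modified length metric on diamonds.
It then passes to asymptotic cones,
which requires identifying the ultralimits of parallel sets, cones and diamonds.
We keep the terminology of that paper.
Lemma~\ref{lem:rays} is a variant of its estimates for rays approaching parallel sets
and of \cite[Lemma 4.6.3]{KlL}.

2) For symmetric spaces, Bochi, Potrie and Sambarino \cite{BPS} gave a second proof.
It uses linear representations and the criterion of Bochi and Gourmelon \cite{BG} for dominated splittings,
which was proved with the Oseledets theorem.
Quantitative versions of this criterion are due to Blumenthal and Morris \cite{BM}
and to Quas, Thieullen and Zarrabi \cite{QTZ}, who avoid ergodic theory.
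These arguments concern linear cocycles and do not cover general buildings.
Theorem~\ref{thm:additive} is the geometric counterpart of the almost multiplicativity
of norms along dominated sequences of matrices.
The summation of exponentially small errors along a sequence is a familiar device in these papers,
in \cite{GGKW}, and in the Avalanche Principle \cite{GS,OR}.

3) The distance $\rho$, its description by Busemann functions (Lemma~\ref{lem:buse})
and the view of diamonds as unions of Finsler geodesics come from Kapovich and Leeb \cite{KaL}.
For the stability of paths which are Finsler geodesic up to an additive error, see also \cite[\S3]{BHM}.
Smallness of mixed differences is part of Lafforgue's notion of strong bolicity \cite{La}.
Its exponential form in hyperbolic spaces was studied by Nica and \v{S}pakula \cite{NS},
and Theorem~\ref{thm:fourpoint} is a higher rank analogue of their condition (EB).
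\end{rem}

\section{Preliminaries}
\label{sec:prelim}

Our references are \cite{BH} for CAT(0) spaces, \cite{Eb} for symmetric spaces
and \cite[ch.\ 4]{KlL} for euclidean buildings.
Geodesics have unit speed.

\subsection{Busemann functions}

Let $X$ be a complete CAT(0) space.
We write $x\xi$ for the ray from $x\in X$ to $\xi\in\geo X$.
If $x_t$ is its point at distance $t$ from $x$,
then the Busemann function $b_\xi$ is given, up to an additive constant, by
$$b_\xi(y)-b_\xi(x)=\lim_{t\to+\infty}\bigl(d(y,x_t)-t\bigr).$$
It is convex and 1-Lipschitz, has slope $-1$ along all rays asymptotic to $\xi$, and determines $\xi$.
The right hand side is at most $d(y,x_1)-1$, with equality for $y=x$.
Hence, by the first variation formula \cite[II.3.6]{BH},
the initial slope of $b_\xi$ along a segment $xy$ is at most $-\cos\angle_x(y,\xi)$.

\begin{fact}[{\cite[II.8.13, II.8.20]{BH}}]
\label{fact:horo}
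If the functions $b_{\xi_n}-b_{\xi_n}(x)$ converge uniformly on bounded sets,
then their limit is $b_\xi-b_\xi(x)$ for a point $\xi\in\geo X$,
and the rays $x\xi_n$ converge pointwise to $x\xi$.
\end{fact}

\subsection{Model spaces}

From now on, $X$ is a model space.
Its Weyl group $W$ is a finite reflection group acting on the euclidean vector space $\Fmod$.
By a {\em root} we mean a unit normal vector of a reflection hyperplane, or {\em wall}, of $W$.
We fix a closed chamber $\De\subset\Fmod$. It meets each $W$-orbit exactly once.
Its unit vectors are the {\em types} and form the simplex $\simod$.
A type is {\em $\taumod$-regular} if all walls through it contain $\taumod$.
The set of these types is denoted $\ost(\taumod)$, so $\Theta\subset\ost(\taumod)$.
The opposition involution of $\De$ is $\iota=-w_0$, where $w_0\in W$ is the longest element.

Maximal flats $F\subset X$ are identified with $\Fmod$ by charts.
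For $x,y\in F$, the {\em $\De$-distance} $d_\De(x,y)$ is the point of $\De$ in the $W$-orbit of $y-x$.
It is independent of the flat and the chart, and $d_\De(y,x)=\iota d_\De(x,y)$.
Its direction is the {\em type} of the segment $xy$.
Types of rays, oriented lines and ideal points are defined accordingly.
The boundary $\geo X$ is a spherical building whose apartments are the spheres $\geo F$.
In a chart, the chambers in $\geo F$ are the ideal boundaries of the cones $w\De$, $w\in W$.
The {\em parallel set} $P(l)$ of a line $l$ is the union of the lines parallel to $l$.
It is closed and convex.

\begin{fact}[{\cite[ch.\ 2]{Eb}, \cite[\S\S4.1, 4.2, 4.8]{KlL}, \cite{KLM}}]
\label{fact:basic}
(i) Any two points of $X\cup\geo X$ lie in $F\cup\geo F$ for some maximal flat $F$.

(ii) $\|d_\De(x,y)-d_\De(x,y')\|\le d(y,y')$, and likewise in the first variable.

(iii) Any two points of $P(l)$ lie in a maximal flat $F$ with $l(\pm\infty)\in\geo F$.
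\end{fact}

We need one further fact for each of the two classes of spaces.
The first is one of the building axioms.

\begin{fact}[Angle rigidity, {\cite[\S4.1]{KlL}}]
\label{fact:angle}
In a euclidean building, the angle between two segments of types $v,v'$ with the same initial point
is one of the finitely many angles $\angle(v,wv')$, $w\in W$.
\end{fact}

\begin{fact}[Horospherical decomposition, {\cite[\S2.17]{Eb}, \cite[\S I.1]{BJ}}]
\label{fact:iwasawa}
Let $X$ be a symmetric space, and let $a_t=\exp(tH)$ be the transvections along a line $l$.
Their orbits in $P(l)$ are the lines parallel to $l$.
If $\mathfrak n$ is the sum of the eigenspaces of $\ad H$ with positive eigenvalue,
then $(Y,p)\mapsto\exp(Y)p$ is a diffeomorphism $\mathfrak n\times P(l)\to X$.
\end{fact}

{\bf Cones and diamonds.}
For a chamber $\sigma\subset\geo X$, let $V(x,\sigma)$ be the union of the rays from $x$ to $\sigma$.
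It lies in a maximal flat, and $d_\De(x,\cdot)$ maps it isometrically onto $\De$.
For a simplex $\tau\subset\geo X$,
the {\em Weyl cone} $V(x,\st(\tau))$ is the union of the sets $V(x,\sigma)$ with $\sigma\supset\tau$.
By Fact~\ref{fact:basic}(i), the Weyl cones of type $\taumod$ with a given tip cover $X$.

If $\tau_+$ has type $\taumod$ and $\tau_-$ is opposite to it,
then all lines with ideal endpoints in the interiors of $\tau_-$ and $\tau_+$ have the same parallel set.
This is the parallel set $P(\tau_-,\tau_+)$ {\em of type $\taumod$}.
With each of its points $z$ it contains the cones $V(z,\st(\tau_\pm))$.
The {\em diamond} of a $\taumod$-regular segment $x_-x_+$ is
\begin{equation}
\label{eq:diamond}
\diamot(x_-,x_+)=V(x_-,\st(\tau_+))\cap V(x_+,\st(\tau_-)),
\end{equation}
where $\tau_\pm$ are chosen so that $x_\pm\in P(\tau_-,\tau_+)$ and $x_+\in V(x_-,\st(\tau_+))$.
Our proof applies to every such choice, so we do not need to know that all choices give the same set.

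\section{Busemann functions and parallel sets}
\label{sec:geom}

We fix a type $\zeta$ in the interior of $\taumod$, say its barycenter.
All constants may depend on $X$ and $\taumod$.
For buildings they will depend on $X$ only through $W$.

\subsection{Finsler distance and gap}

For $v\in\De$ let
$$\gamma(v):=\min\{\<\alpha,v\>:\alpha\hbox{ is a root with }\<\alpha,\zeta\> >0\}\ge0 .$$
A wall contains $\taumod$ exactly when it contains $\zeta$.
Thus a type $v$ is $\taumod$-regular exactly when $\gamma(v)>0$.
In particular, $\kappa:=\gamma(\zeta)\in(0,1]$.

\begin{dfn}[Finsler distance and gap]
For $x,y\in X$ we put
$$\rho(x,y):=\<\zeta,d_\De(x,y)\>\qquad\hbox{and}\qquad\gap(x,y):=\gamma(d_\De(x,y)).$$
\end{dfn}

Both functions are 1-Lipschitz in each variable, by Fact~\ref{fact:basic}(ii).
Replacing $(\taumod,\zeta)$ by $(\iota\taumod,\iota\zeta)$ interchanges their two arguments.
We call this symmetry {\em reversal}.

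\begin{lem}[Busemann bound]
\label{lem:buse}
Let $\tau\subset\geo X$ be a simplex of type $\taumod$, and let $\xi\in\tau$ be its point of type $\zeta$.
Then
$$b_\xi(x)-b_\xi(y)\le\rho(x,y)$$
for all $x,y\in X$, with equality if $y\in V(x,\st(\tau))$.
\end{lem}
\begin{proof}
For the point $x_t\in x\xi$ at distance $t$ from $x$, Fact~\ref{fact:basic}(ii) gives
$$d(y,x_t)-t\ge\|t\zeta-d_\De(x,y)\|-t .$$
Equality holds if $y\in V(x,\sigma)$ for a chamber $\sigma\supset\tau$.
As $t\to+\infty$, the two sides tend to $b_\xi(y)-b_\xi(x)$ and $-\rho(x,y)$.
\end{proof}

Thus $\rho(x,y)$ is the maximum of $b_\xi(x)-b_\xi(y)$ over all $\xi$ of type $\zeta$,
and so $\rho$ satisfies the triangle inequality.
By reversal, $b_\xi(y)-b_\xi(x)\le\rho(x,y)$ if $\xi$ has type $\iota\zeta$.

\subsection{A criterion for longitudinality}
\label{sec:longi}

The following notation applies whenever an oriented line $l$ of type $\zeta$ has been chosen.
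We put $\xi_\pm=l(\pm\infty)$, let $\tau_\pm$ be the simplices containing $\xi_\pm$ in their interiors,
and write $P=P(l)=P(\tau_-,\tau_+)$.
The nearest point projection of $z\in X$ to $P$ is denoted $\bar z$.
We normalize $b_\pm=b_{\xi_\pm}$ to vanish at $l(0)$ and define
$$h(z):=b_-(z)+b_+(z)\qquad\hbox{and}\qquad E(x,y):=\rho(x,y)-b_+(x)-b_-(y).$$
These functions are 2-Lipschitz in each variable.

The function $h$ is convex, and $h\ge0$ by the triangle inequality.
It does not increase along the rays $z\xi_\pm$, since there one of its summands has slope $-1$.
Moreover,
$$P=\{h=0\}.$$
Indeed, $h$ is constant on the flats of Fact~\ref{fact:basic}(iii), so it vanishes on $P$.
Conversely, if $h(z)=0$, then $h$ vanishes on both rays $z\xi_\pm$.
Then $b_+$ has slope $-1$ along the whole path $\xi_-z\xi_+$, which is therefore a line parallel to $l$.

Since $b_-=-b_+$ on $P$, Lemma~\ref{lem:buse} and its reversal give
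\begin{equation}
\label{eq:E}
E(x,y)\ge0\ \hbox{ if $x\in P$ or $y\in P$},\qquad
E(x,y)=0\ \hbox{ if $y\in P\cap V(x,\st(\tau_+))$}.
\end{equation}
Conversely, a segment in $P$ points towards $\st(\tau_+)$ as soon as $E$ is small compared to its gap:

\begin{lem}[Longitudinality criterion]
\label{lem:longi}
Let $x,y\in P$ with $E(x,y)<2\kappa\gap(x,y)$. Then
$$y\in V(x,\st(\tau_+)),\qquad x\in V(y,\st(\tau_-))\qquad\hbox{and}\qquad E(x,y)=0.$$
\end{lem}
\begin{proof}
Choose a maximal flat through $x$ and $y$ as in Fact~\ref{fact:basic}(iii).
Identify it with $\Fmod$, by a chart followed by a translation and an element of $W$,
so that $x=0$ and $\xi_+$ is the direction $\zeta$.
Then $E(x,y)=\rho(x,y)-\<\zeta,y\>$, and $y=w\,d_\De(x,y)$ for some $w\in W$.

If $w\zeta=\zeta$, then the chamber $w\De$ contains $\zeta$ and $y-x$,
and the chamber $-w\De$ contains $-\zeta$ and $x-y$.
This gives the first two assertions, and the third follows from (\ref{eq:E}).

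Suppose that $w\zeta\ne\zeta$.
Then some wall strictly separates these two vectors,
since otherwise a chamber containing their midpoint would contain both.
So there is a root $\alpha$ with $\<\alpha,w\zeta\> >0>\<\alpha,\zeta\>$.
The roots $w^{-1}\alpha$ and $-\alpha$ both occur in the definition of $\gamma$,
whence $\<\alpha,y\>\ge\gap(x,y)$ and $-\<\alpha,\zeta\>\ge\kappa$.
The reflected point $y^*=y-2\<\alpha,y\>\alpha$ satisfies $d_\De(x,y^*)=d_\De(x,y)$.
By Lemma~\ref{lem:buse},
$$\rho(x,y)=\rho(x,y^*)\ge\<\zeta,y^*\>\ge\<\zeta,y\>+2\kappa\gap(x,y),$$
contrary to the hypothesis.
\end{proof}

\subsection{Rays approaching parallel sets}

\begin{lem}[Exponential approach]
\label{lem:rays}
There are constants $\mu>0$ and $M(r)$ for $r\ge0$, independent of $l$, with the following property.
If $h(z)\le r$ and $z_t$ is the point at distance $t\ge0$ from $z$ on one of the rays $z\xi_\pm$, then
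$$d(z_t,P)\le M(r)\,e^{-\mu t}.$$
In particular, $d(z,P)\le M(r)$.
\end{lem}
\begin{proof}
By reversal, it suffices to consider the ray $z\xi_+$.

Let $X$ be a building.
If $z_t\notin P$, then $\angle_{z_t}(\xi_-,\xi_+)<\pi$, since otherwise $\xi_-z_t\xi_+$ would be a line.
By Fact~\ref{fact:angle}, we then have $1+\cos\angle_{z_t}(\xi_-,\xi_+)\ge\delta$
for a constant $\delta=\delta(W,\zeta)>0$.
So the convex function $t\mapsto h(z_t)$ has right derivative at most $-\delta$ as long as it is positive.
Hence
\begin{equation}
\label{eq:enter}
z_t\in P\qquad\hbox{for }t\ge h(z)/\delta,
\end{equation}
and $d(z_t,P)\le\max(r/\delta-t,0)\le e^{r/\delta}e^{-t}$ for all $t\geq0$.

Let $X$ be a symmetric space.
Replacing $l$ by a parallel line changes neither $P$ nor $h$, so we may assume that $\bar z=l(0)$.
The isometry group is transitive on unit tangent vectors of type $\zeta$,
so we may also regard $l$ and $o=l(0)$ as fixed.
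The points at distance $1$ from $o$ which project to $o$ form a compact set disjoint from $P$.
On it, $h\ge\delta$ for some $\delta>0$.
The convexity of $h$ along $oz$ now gives $d(o,z)\le\max(1,r/\delta)$.
By Fact~\ref{fact:iwasawa}, $z=\exp(Y)p$ with $(Y,p)$ in a compact subset of $\mathfrak n\times P$
which depends only on $r$.
If $\mu$ is the least positive eigenvalue of $\ad H$, then
$$d(\exp(Y)a_tp,a_tp)=d(\exp(e^{-t\ad H}Y)p,p)\le M(r)\,e^{-\mu t}$$
for $t\ge0$ and a suitable $M(r)$.
Thus the ray $t\mapsto\exp(Y)a_tp$, which starts at $z$, is asymptotic to $\xi_+$.
So $z_t=\exp(Y)a_tp$, and the estimate follows because $a_tp\in P$.
\end{proof}

\section{The Finsler distance and its four point property}
\label{sec:four}

We now estimate the mixed difference (\ref{eq:bracket}).
Near the two ends of a segment with large gap,
$\rho$ is almost a function of the first point plus a function of the second.

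\begin{thm}[Four point estimate]
\label{thm:fourpoint}
There are constants $\lambda>0$ and $K(r)$ for $r>0$ such that the following holds
whenever $d(x,x')\le r$ and $d(y,y')\le r$.

(i) $\bigl|[x,x';y,y']\bigr|\le K(r)\,e^{-\lambda\gap(x,y)}$.

(ii) If $y\in V(x,\st(\tau))$ for a simplex $\tau$ of type $\taumod$, and $\xi\in\tau$ has type $\zeta$, then
$$\bigl|\bigl(\rho(x',y)-\rho(x,y)\bigr)-\bigl(b_\xi(x')-b_\xi(x)\bigr)\bigr|\le K(r)\,e^{-\lambda\gap(x,y)}.$$
\end{thm}
\begin{proof}
In both parts we may take $\tau$ and $\xi$ as in (ii).
Choose a maximal flat containing $x$, $y$ and the ray $x\xi$,
and let $l$ be the line in it which extends this ray.
Then $x,y\in P$ and $E(x,y)=0$. Also $h(x'),h(y')\le2r$. Put
$$g=\gap(x,y),\qquad t=\kappa g/5-r,\qquad \epsilon=4\max(M(2r),r)\,e^{-\mu t}.$$
We claim that
\begin{equation}
\label{eq:claim}
E(x',y')\le\epsilon .
\end{equation}
For $t<0$ this is clear, because $E(x',y')\le4r$.
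Let $t\ge0$, so that $g>0$.
Move $x'$ towards $\xi_+$ and $y'$ towards $\xi_-$ by the distance $t$, and call the resulting points $x_t$ and $y_t$.
Each of the two Busemann terms in $E$ drops by exactly $t$, while $\rho$ drops by at most $2t$. Hence
\begin{equation}
\label{eq:push}
E(x',y')\le E(x_t,y_t)\le E(\bar x_t,\bar y_t)+2d(x_t,P)+2d(y_t,P).
\end{equation}
The projections $\bar x_t$ and $\bar y_t$ lie within distance $r+t=\kappa g/5$ of $x$ and $y$, respectively.
Therefore
$$E(\bar x_t,\bar y_t)\le\tfrac45\kappa g\qquad\hbox{and}\qquad\gap(\bar x_t,\bar y_t)\ge\tfrac35g,$$
and Lemma~\ref{lem:longi} yields $E(\bar x_t,\bar y_t)=0$.
Now (\ref{eq:claim}) follows from (\ref{eq:push}) and Lemma~\ref{lem:rays}.

The expression inside the absolute value in (ii) equals $E(x',y)$.
It lies in $[0,\epsilon]$, by (\ref{eq:E}) and the case $y'=y$ of (\ref{eq:claim}).
As to (i), the Busemann terms cancel in the mixed difference, so that
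\begin{equation}
\label{eq:cancel}
[x,x';y,y']=E(x,y)+E(x',y')-E(x,y')-E(x',y)\le E(x',y')\le\epsilon
\end{equation}
by (\ref{eq:E}).
Interchanging $y$ and $y'$ changes the sign of the mixed difference and changes the gap by at most $r$.
This gives the lower bound $-e^{\lambda r}\epsilon$, where $\lambda=\mu\kappa/5$.
The theorem follows with $K(r)=4\max(M(2r),r)\,e^{(\mu+\lambda)r}$.
\end{proof}

\section{From regularity to the Morse property}
\label{sec:morse}

The only property of $q:I\to X$ which we use is that, for some $\La>0$ and all $s\le t$ in $I$,
\begin{equation}
\label{eq:hyp}
d(q(s),q(t))\le\La(t-s+1)\qquad\hbox{and}\qquad\gap(q(s),q(t))\ge\La^{-1}(t-s)-\La .
\end{equation}
A $(\Theta,B)$-regular $(L,A)$-quasigeodesic has this property.
Indeed, with $\epsilon_\Theta=\min_\Theta\gamma\in(0,1]$ we have
$$\gap(q(s),q(t))\ge\epsilon_\Theta\bigl(d(q(s),q(t))-2B\bigr)-2B\ge\epsilon_\Theta L^{-1}(t-s)-A-4B .$$
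We take $\La=L/\epsilon_\Theta+A+6B$.
Then (\ref{eq:hyp}) remains true if the endpoints of $q$ are moved by at most $B$.

\subsection{Coarse additivity}

\begin{thm}[Coarse additivity]
\label{thm:additive}
There is a constant $C=C(\La)$ such that, if $q$ satisfies (\ref{eq:hyp}), then for all $s\le u\le t$ in $I$
$$\rho(q(s),q(u))+\rho(q(u),q(t))\le\rho(q(s),q(t))+C .$$
\end{thm}
\begin{proof}
Put $s_i=\max(u-i,s)$ and $t_j=\min(u+j,t)$ for integers $i,j\ge0$.
Telescoping in both pairs of arguments, we get
$$[q(s),q(u);q(u),q(t)]=\sum_{0\le i<u-s}\ \sum_{0\le j<t-u}[q(s_{i+1}),q(s_i);q(t_j),q(t_{j+1})].$$
The left hand side is the quantity to be bounded.
In each term on the right we have $t_j-s_{i+1}\ge i+j$,
and Theorem~\ref{thm:fourpoint}(i) applies with $r=2\La$.
So the sum is at most
\[
C:=K(2\La)\,e^{\lambda\La}\sum_{i,j\ge0}e^{-\lambda(i+j)/\La}<+\infty .\qedhere
\]
\end{proof}

\subsection{Endpoints at infinity}

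A regular quasiray defines a Busemann function in the same way as a geodesic ray does,
provided that $d$ is replaced by $\rho$.

\begin{prop}[Endpoint at infinity]
\label{prop:end}
Suppose that $q:[0,+\infty)\to X$ satisfies (\ref{eq:hyp}).

(i) There is a point $\xi\in\geo X$ of type $\zeta$ such that for all $x,z\in X$
\begin{equation}
\label{eq:limit}
b_\xi(z)-b_\xi(x)=\lim_{t\to+\infty}\bigl(\rho(z,q(t))-\rho(x,q(t))\bigr).
\end{equation}

(ii) If a sequence $q(t_n)$ with $t_n\to+\infty$ stays at bounded distance from a Weyl cone $V(x,\st(\tau))$
of type $\taumod$, then $\tau$ is the simplex containing $\xi$ in its interior.
\end{prop}
\begin{proof}
(i) It suffices to treat $x=q(0)$, since the general case follows by subtraction.
Let $f_t=\rho(\cdot,q(t))-\rho(x,q(t))$, and let $r\ge2\La$.
By Theorem~\ref{thm:fourpoint}(i), on the ball $B(x,r)$ we have
$$|f_{t'}-f_t|\le K(r)\,e^{\lambda\La}e^{-\lambda t/\La}\qquad\hbox{for }t\le t'\le t+1 .$$
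Hence $f_t$ converges uniformly on bounded sets.
Choose simplices $\tau_n$ of type $\taumod$ with $q(n)\in V(x,\st(\tau_n))$,
and let $\xi_n\in\tau_n$ have type $\zeta$.
By Theorem~\ref{thm:fourpoint}(ii),
the functions $b_{\xi_n}-b_{\xi_n}(x)$ converge to the same limit, also uniformly on bounded sets.
Fact~\ref{fact:horo} provides the point $\xi$.
It has type $\zeta$ because $d_\De$ is continuous.

(ii) Choose points $y_n\in V(x,\st(\tau))$ at bounded distance from $q(t_n)$.
Then $\gap(x,y_n)\to+\infty$.
Apply both parts of Theorem~\ref{thm:fourpoint} with $y=y_n$, $x'=z$ and $y'=q(t_n)$.
They show that (\ref{eq:limit}) holds, for all $z$, also with the type $\zeta$ point of $\tau$ in place of $\xi$.
So this point equals $\xi$.
\end{proof}

\subsection{Proof of the Morse Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The uniqueness of $\tau_\pm$ follows from Proposition~\ref{prop:end}(ii) and its reversal.
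The constant $D$ will be at least $B$.
In case (i) we may therefore assume that $a_-<a_+$ and redefine $q(a_\pm):=x_\pm$.
In all cases $q$ satisfies (\ref{eq:hyp}).

\medskip
{\em Step 1: Choice of the parallel set.}
We find a line $l$ of type $\zeta$ such that, in the notation of section~\ref{sec:longi},
\begin{equation}
\label{eq:aligned}
b_-(q(s))+\rho(q(s),q(t))+b_+(q(t))\le2C\qquad\hbox{for all }s\le t .
\end{equation}

In cases (ii) and (iii), let $\xi_+$ be the point which Proposition~\ref{prop:end} assigns to $q|_{[0,+\infty)}$.
Theorem~\ref{thm:additive} for the parameters $s\le t\le n$ gives, as $n\to+\infty$,
\begin{equation}
\label{eq:forward}
\rho(q(s),q(t))+b_+(q(t))\le b_+(q(s))+C .
\end{equation}
In case (ii), put $x_-=q(0)$ and let $l$ be a line extending the ray $x_-\xi_+$.
In case (i), take $\tau_\pm$ as in (\ref{eq:diamond})
and let $l$ be a line of type $\zeta$ with $l(\pm\infty)\in\tau_\pm$.
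In both cases $x_-\in P$ and
$$\rho(x_-,q(t))+b_+(q(t))\le b_+(x_-)+C .$$
In case (ii) this is (\ref{eq:forward}) with $s=0$.
In case (i) it follows from Theorem~\ref{thm:additive}, because Lemma~\ref{lem:buse} gives
$b_+(q(t))\le\rho(q(t),x_+)+b_+(x_+)$ and $\rho(x_-,x_+)+b_+(x_+)=b_+(x_-)$.
Furthermore, the reversal of Lemma~\ref{lem:buse} gives $b_-(q(s))\le b_-(x_-)+\rho(x_-,q(s))$,
and so by Theorem~\ref{thm:additive}
$$b_-(q(s))+\rho(q(s),q(t))\le b_-(x_-)+\rho(x_-,q(t))+C .$$
Since $h(x_-)=0$, the sum of the last two displayed inequalities is (\ref{eq:aligned}).

In case (iii), the reversal of Proposition~\ref{prop:end} assigns a point $\xi_-$ of type $\iota\zeta$
to the other end of $q$.
For $z\in X$ and $s\in\R$, the function $h=b_{\xi_-}+b_{\xi_+}$ satisfies
\begin{align*}
h(z)-h(q(s))
&=\lim_{n\to+\infty}\bigl(\rho(q(-n),z)+\rho(z,q(n))-\rho(q(-n),q(s))-\rho(q(s),q(n))\bigr)\\
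&\ge-C,
\end{align*}
by the triangle inequality for $\rho$ and Theorem~\ref{thm:additive}.
On a maximal flat $F$ with $\xi_\pm\in\geo F$,
the functions $b_{\xi_\pm}$ are affine with unit gradients.
Their sum is bounded below, so the gradients are opposite
and $F$ contains a line $l$ from $\xi_-$ to $\xi_+$.
Normalizing $h$ to vanish on $l$ and taking $z\in l$, we get $h(q(s))\le C$.
Together with (\ref{eq:forward}), this yields (\ref{eq:aligned}).

\medskip
{\em Step 2: Projection to the parallel set.}
Let $\bar q$ be the projection of $q$ to $P$, and let $M=M(2C)$.
For $s=t$, inequality (\ref{eq:aligned}) says that $h(q(t))\le2C$.
By Lemma~\ref{lem:rays},
$$d(q(t),\bar q(t))\le M\qquad\hbox{for all }t\in I .$$
In general, the left hand side of (\ref{eq:aligned}) equals $h(q(s))+E(q(s),q(t))+h(q(t))$.
As $h\ge0$, we obtain for $s\le t$ that
$$E(\bar q(s),\bar q(t))\le2C+4M,\qquad\hbox{while}\qquad
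\gap(\bar q(s),\bar q(t))\ge\La^{-1}(t-s)-\La-2M .$$
Put $T=\La\bigl(\La+2M+(C+2M)/\kappa\bigr)$. Then Lemma~\ref{lem:longi} shows that
\begin{equation}
\label{eq:far}
\bar q(t)\in V(\bar q(s),\st(\tau_+))\quad\hbox{and}\quad\bar q(s)\in V(\bar q(t),\st(\tau_-))
\qquad\hbox{if }t-s>T .
\end{equation}
On the other hand,
\begin{equation}
\label{eq:near}
d(q(t),\bar q(s))\le D:=M+\La(T+1)\qquad\hbox{if }|t-s|\le T .
\end{equation}

In case (i) we have $\bar q(a_\pm)=x_\pm$.
If $t$ is within $T$ of $a_-$ or $a_+$, then $q(t)$ is within $D$ of a tip of the diamond, by (\ref{eq:near}).
Otherwise $\bar q(t)$ lies in the diamond, by (\ref{eq:far}).
The same alternative proves (ii), with the tip $\bar q(0)=q(0)$,
and (iii), with the tip $z=\bar q(u)$.
\end{proof}

\begin{rem}[Uniqueness of the parallel set]
By (\ref{eq:far}), a complete quasigeodesic $q$ runs along $P$ from $\tau_-$ to $\tau_+$;
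in the language of \cite{KLP}, it is coarsely longitudinal.
The uniqueness of $\tau_\pm$ shows that $P$ is the only parallel set of type $\taumod$
which $q$ follows in this way.
This is the sense in which the uniqueness in \cite[Theorem 1.3(iii)]{KLP} has to be read,
since a regular geodesic in $SL(3,\R)/SO(3)$ lies in three parallel sets of singular lines.

For $\taumod=\simod$ no such proviso is needed.
Suppose that $q$ stays at bounded distance from a maximal flat $F$.
Since $F$ is a finite union of sets $V(x,\sigma)$,
Proposition~\ref{prop:end}(ii) gives $\tau_\pm\subset\geo F$, and so $F=P$.
Thus we also obtain \cite[Theorem 1.1]{KLP}.
\end{rem}

\subsection{Regular paths in euclidean buildings}

In \cite[section 5.1]{KLP} it is asked whether every $\taumod$-regular path in a euclidean building
runs longitudinally in a parallel set.
This is proved there for rectifiable uniformly regular paths, as the main step towards the Morse Lemma.
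We did not need that step.
For compact intervals, however, the grid summation proves it without either assumption.

\begin{add}[Regular paths]
Let $X$ be a euclidean building, and let $c:[a,b]\to X$ be a continuous path
such that $c(s)c(t)$ is $\taumod$-regular for all $s<t$.
Then $c$ lies in $\diamot(c(a),c(b))$.
With $\tau_\pm$ as in (\ref{eq:diamond}), we have $c(t)\in V(c(s),\st(\tau_+))$ for all $s<t$.
\end{add}
\begin{proof}
By (\ref{eq:enter}), the points $x_t,y_t$ in the proof of Theorem~\ref{thm:fourpoint}
lie in $P$ once $t\ge2r/\delta$.
So (\ref{eq:push}) and (\ref{eq:cancel}) give $[x,x';y,y']\le0$
whenever $\kappa\gap(x,y)\ge5r(1+2/\delta)$.

Let $s\le u<u'\le t$.
The function $\gap(c(\cdot),c(\cdot))$ has a positive minimum on $[s,u]\times[u',t]$.
Summing over a sufficiently fine grid, we get $[c(s),c(u);c(u'),c(t)]\le0$.
Letting $u'\to u$ and using the triangle inequality, we see that $\rho$ is additive along $c$.
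Choose $l$ as in case (i) above. Then for $s<t$
$$E(c(a),c(s))+h(c(s))+E(c(s),c(t))+h(c(t))+E(c(t),c(b))=E(c(a),c(b))=0,$$
and likewise $E(c(a),c(t))+h(c(t))+E(c(t),c(b))=0$ for all $t$.
The terms of the second sum are nonnegative by (\ref{eq:E}), so they vanish.
Thus $c$ lies in $P$, and the first sum reduces to $E(c(s),c(t))=0$.
Lemma~\ref{lem:longi} now applies to all pairs $(c(s),c(t))$ with $s<t$ and gives both assertions.
\end{proof}

\end{document}
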